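\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pb}{Problem}

\title{Gallai-Type Theorems for Flat Transversals to Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine how many $k$-flats are needed to pierce a family of
  balls in $\R^d$ in which any $m$ members are met by one $k$-flat, for
  $m$ large enough in terms of~$d$. For $1\le k\le d-1$ the answer is
  $d-k+1$, and when $k\le d/2$ one can take $m=\binom{d+2}{2}$. For
  lines and congruent balls the answer drops from $d$ to
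  $\lfloor d/2\rfloor+1$.
\end{abstract}

\section{Introduction}

A \emph{$k$-transversal} to a family $\F$ of sets in $\R^d$ is a
$k$-dimensional flat meeting all its members. The family has
\emph{property $T_k(m)$} if every subfamily of at most $m$ members has a
$k$-transversal. For $1\le k\le d-1$, no value of $m$ forces the whole
family to have one, even if it consists of balls. One can still hope
that a few $k$-flats \emph{pierce} $\F$, meaning that each member meets
at least one of them. Statements of this kind are called
\emph{Gallai-type theorems}, and the basic question is how few flats
suffice. Eckhoff answered it in the plane. We answer it for balls in
every dimension.

\paragraph{History.}
Vincensini~\cite{vin} asked in 1935 for a Helly theorem for
$k$-transversals, and Santal\'o~\cite{san} showed that there is none.
In 1969, Eckhoff~\cite{eck69} proved that two lines pierce any family of
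compact convex sets in the plane with property $T_1(4)$. By Santal\'o's
examples, no larger $m$ brings this number down to one. Under the weaker
assumption $T_1(3)$, Eckhoff showed that three lines may be
needed~\cite{eck73} and that four suffice~\cite{eck93}. McGinnis and
Zerbib~\cite{mz} proved that three suffice.

In higher dimension, Alon and Kalai~\cite{ak} proved that convex sets
with property $T_{d-1}(d+1)$ are pierced by a bounded number of
hyperplanes. For other flats the shape of the sets must be restricted:
Alon, Kalai, Matou\v{s}ek and Meshulam~\cite{akmm} constructed, for
every $m$, families of convex sets in $\R^3$ with property $T_1(m)$ that
require arbitrarily many lines.

For balls the number of flats is bounded. This follows from the work of
Matou\v{s}ek~\cite{mat} when $m>(k+1)(d-k)$. Jung and
P\'alv\"olgyi~\cite{jp} proved it for $m=k+2$, as a case of a
$(p,k+2)$-theorem; see Keller and Perles~\cite{kp} for an infinite
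version. The bounds of~\cite{mat,jp} come from fractional Helly theorems
and $\eps$-nets, and are not made explicit. For balls that are both
congruent and pairwise disjoint, a single line suffices once $m$ is
large; see~\cite{cgg} and the references there. Without these two
assumptions, to our knowledge, the optimal number of flats was not known
in any dimension $d\ge3$.

\paragraph{Our results.}
Throughout, $1\le k\le d-1$, balls are closed, and families may be
infinite. Balls may overlap and may have different radii unless we say
otherwise. Our first result extends Eckhoff's two-line theorem to balls
in all dimensions.

\begin{theo}\label{main}
  There is an $m=d^{O(d^2)}$ such that every family of balls in $\R^d$
  with property $T_k(m)$ is pierced by $d-k+1$ flats of dimension~$k$.
\end{theo}

In particular, two hyperplanes suffice in every dimension. We prove this
theorem, with the same number of flats, for all convex bodies whose
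principal curvatures have bounded ratio (Proposition~\ref{round}). For
balls and $k\le d/2$, a much weaker assumption gives the same
conclusion:

\begin{theo}\label{quadratic}
  Every family of balls in $\R^d$ with property
  $T_k\bigl(\binom{d+2}{2}\bigr)$ is pierced by $\max(k,d-k)+1$ flats of
  dimension~$k$.
\end{theo}

When the balls are congruent, about half of the lines can be saved:

\begin{theo}\label{congruent}
  There is an $m=m(d)$ such that every family of unit balls in $\R^d$
  with property $T_1(m)$ is pierced by $\lfloor d/2\rfloor+1$ lines.
\end{theo}

The numbers of flats in Theorems~\ref{main} and~\ref{congruent} cannot
be lowered, whatever the value of~$m$:

\begin{theo}\label{lower}
  For every $m$, there exist in $\R^d$
  \begin{itemize}
  \item[(a)] a finite family of pairwise disjoint balls with property
    $T_k(m)$ that is not pierced by $d-k$ flats of dimension~$k$;
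  \item[(b)] a finite family of unit balls with property $T_k(m)$ that
    is not pierced by $\lceil (d-k)/2\rceil$ flats of dimension~$k$.
  \end{itemize}
\end{theo}

In $\R^3$, for instance, the optimal number of lines is three for
arbitrary balls, where $T_1(10)$ is enough, and two for congruent balls.
We do not claim that our values of $m$ are the smallest possible.

\paragraph{Paper outline.}
We replace each flat by the square of its distance function, which is a
quadratic polynomial. Meeting a ball is a linear condition on this
polynomial, so Helly's theorem provides a weighted family of flats that
meets every ball ``on average'' (Proposition~\ref{average}).
Theorem~\ref{quadratic} follows by rewriting this average with few
terms. If the averaged flats make angles at most $\eta$, a single flat
comes within relative distance $\eta^2$ of every ball
(Corollary~\ref{axis}). Tilting that flat in $d-k+1$ ways gives
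Theorem~\ref{main}. For Theorem~\ref{congruent} we average a second time
and obtain a line that misses only balls in very special position
(Proposition~\ref{special}). Section~\ref{sec:lower} contains the
constructions for Theorem~\ref{lower}.

\section{Preliminaries}

We write $B(x,r)$ for the ball with center $x$ and radius $r$, and put
\[
  c=d-k,\qquad N=\binom{d+2}{2}.
\]

\paragraph{Finite families.}
The $k$-flats meeting a given compact set form a compact subset of the
locally compact space of $k$-flats. Add one point to compactify that
space. The $s$-tuples in which some entry is a flat meeting a given
compact set then form a closed subset of a compact space. Hence a family
of compact sets is pierced by $s$ flats as soon as all its finite
subfamilies are. In the proofs of the upper bounds, $\F$ is therefore
finite and non-empty.

\paragraph{Angles.}
The \emph{direction} of a flat $A$ is the linear subspace parallel to
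it. We denote by $P_A$ the orthogonal projection onto the orthogonal
complement of this direction. If two $k$-flats $A,A'$ have directions
$V,V'$, then the operator norm
\[
  \|P_A-P_{A'}\|=\max\{\dist(v,V')\mid v\in V,\ |v|=1\}
\]
is the sine of their largest principal angle. The \emph{angular
diameter} of a set of $k$-flats is the supremum of this quantity over
its pairs.

We use two standard facts. First, in a normed space of dimension $n$, a
ball of radius $R$ can be partitioned into at most $(1+4R/\delta)^n$
sets of diameter at most~$\delta$. Second, if the unit vectors
$u_0,\dots,u_n$ are the vertices of a regular simplex in $\R^n$, then
\begin{equation}\label{simplex}
  \max_i\, u_i\cdot w\ge |w|/n\qquad\text{for all } w\in\R^n .
\end{equation}

\paragraph{Good sets of flats.}
A set $\A$ of $k$-flats is \emph{$m$-good} for $\F$ if every subfamily
of at most $m$ members has a transversal in~$\A$.

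\begin{lemma}\label{pigeon}
  If an $Mm$-good set is the union of $M$ sets, then one of them is
  $m$-good.
\end{lemma}
\begin{proof}
  Otherwise choose, for each of the $M$ sets, at most $m$ members of
  $\F$ with no transversal in that set. Together these members have no
  transversal in the union.
\end{proof}

\paragraph{Round bodies.}
Let $\rho\ge1$. A convex body $K$ is \emph{$\rho$-round} if there is a
radius $r>0$, depending on $K$, such that every boundary point of $K$
lies on the boundary of a ball of radius $r$ contained in $K$, and on
the boundary of a ball of radius $\rho r$ containing~$K$. Balls are
$1$-round. By Blaschke's rolling theorem, a smooth convex body is
$\rho$-round if all its principal radii of curvature lie in an interval
$[r,\rho r]$.

\section{Transversals can be averaged}

All three upper bounds start from the following statement. The
relaxation behind it, in which a projection is replaced by a convex
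combination of projections, is familiar from semidefinite programming.
Varadarajan, Venkatesh, Ye and Zhang~\cite{vvyz} used it to approximate
the outer radii of point sets.

\begin{prop}\label{average}
  Let $\A$ be an $N$-good set of $k$-flats for a finite family $\F$ of
  sets in $\R^d$. There are finitely many flats $A_i\in\A$ and weights
  $p_i>0$ of sum $1$ such that every ball $B(z,R)$ containing a member
  of $\F$ satisfies
  \begin{equation}\label{avg}
    \sum_i p_i\dist(z,A_i)^2\le R^2 .
  \end{equation}
  Moreover, with $P=\sum_i p_iP_{A_i}$, there is a point $o$ such that
  all these balls satisfy
  \begin{equation}\label{form}
    (z-o)^TP(z-o)\le R^2 .
  \end{equation}
\end{prop}
\begin{proof}
  For a $k$-flat $A$, the function $q_A(x)=\dist(x,A)^2$ is a polynomial
  with quadratic part $x^TP_Ax$. The polynomials of degree at most two
  form a space of dimension $N$. Since $\tr P_A=c$, all the $q_A$ lie in
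  an affine subspace of dimension $N-1$.

  For $K\in\F$, let $C_K$ be the convex hull of the polynomials $q_A$
  with $A\in\A$ and $A\cap K\ne\emptyset$. Any $N$ or fewer of the sets
  $C_K$ intersect, so by Helly's theorem they all contain a common
  polynomial~$q$. If $K\subset B(z,R)$, then $q_A(z)\le R^2$ for every
  flat $A$ meeting $K$, and hence $q(z)\le R^2$. Any one representation
  $q=\sum_i p_iq_{A_i}$ now gives~\eqref{avg}.

  Being a non-negative quadratic polynomial, $q$ attains its minimum at
  some point~$o$. Then $q(x)=(x-o)^TP(x-o)+q(o)$, which
  gives~\eqref{form}.
\end{proof}

If the averaged flats are nearly parallel, then $P$ differs from a
projection only in the second order.

\begin{cor}\label{axis}
  In Proposition~\ref{average}, suppose that $\A$ has angular diameter
  at most $\eta$, where $d\eta^2<1$. Then there is a $k$-flat $A$
  through $o$ such that $P_A$ commutes with $P$, $\|P-P_A\|\le\eta^2$,
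  and
  \[
    (1-\eta^2)\dist(z,A)^2\le R^2
  \]
  for every ball $B(z,R)$ containing a member of~$\F$.
\end{cor}
\begin{proof}
  We have
  \[
    P-P^2=\frac12\sum_{i,j}p_ip_j\,(P_{A_i}-P_{A_j})^2 .
  \]
  Every eigenvalue $\lambda\in[0,1]$ of $P$ thus satisfies
  $\lambda(1-\lambda)\le\eta^2/2$, and so lies within $\eta^2$ of $0$ or
  of~$1$. Rounding the eigenvalues gives an orthogonal projection $Q$
  that commutes with $P$ and satisfies $\|P-Q\|\le\eta^2$ and
  $P\succeq(1-\eta^2)Q$. As $|\tr Q-c|\le d\eta^2<1$, the rank of $Q$
  is~$c$. Take $A=o+\ker Q$ and apply~\eqref{form}.
\end{proof}

\section{Piercing balls of arbitrary radii}

\paragraph{A quadratic assumption.}
It is classical that the convex hull of the orthogonal projections of
rank $c$ consists of the symmetric matrices $P$ with
$0\preceq P\preceq I$ and $\tr P=c$~\cite{fw}. We need a bound on the
number of terms. Without the condition on the rank, this number was
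studied by Choi and Wu~\cite{cw}.

\begin{lemma}\label{projections}
  Let $P$ be a real symmetric matrix of order $n=c+k$ with
  $0\preceq P\preceq I$ and $\tr P=c$, where $c,k\ge0$ are integers.
  Then $P$ is a convex combination of at most $\max(c,k)+1$ orthogonal
  projections of rank~$c$.
\end{lemma}
\begin{proof}
  We use induction on $\max(c,k)$. If $P$ is a projection there is
  nothing to prove. An eigenvector of eigenvalue $0$ can be split off,
  which lowers $k$ by one. An eigenvector of eigenvalue $1$ can be split
  off too, which lowers $c$ by one. We may therefore assume that the
  eigenvalues of $P$ are $1>\lambda_1\ge\dots\ge\lambda_n>0$. In
  particular $c,k\ge1$.

  For an orthogonal projection $Q$ of rank $c$, put
  \[
    \alpha(Q)=\max\{s\mid P\succeq sQ\},\qquad
    \beta(Q)=\max\{s\mid I-P\succeq s(I-Q)\}.
  \]
  Both numbers lie in $(0,1)$. They depend continuously on $Q$, since
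  $\alpha(Q)^{-1}=\|P^{-1/2}QP^{-1/2}\|$, and similarly for~$\beta$.
  With $s=\min(\alpha(Q),\beta(Q))$, define $P'$ by
  \[
    P=sQ+(1-s)P' .
  \]
  Then $0\preceq P'\preceq I$ and $\tr P'=c$. The matrix $P'$ has the
  eigenvalue $0$ if $\alpha(Q)\le\beta(Q)$, and the eigenvalue $1$ if
  $\beta(Q)\le\alpha(Q)$.

  Suppose that $k\ge c$. Let $Q$ project onto the span of the
  eigenvectors with indices $1,\dots,c-1$ and~$n$. Then
  $\alpha(Q)=\lambda_n$ and $\beta(Q)=1-\lambda_c$. From
  \[
    c=\tr P\ge c\lambda_c+k\lambda_n\ge c(\lambda_c+\lambda_n)
  \]
  we get $\alpha(Q)\le\beta(Q)$. If $c\ge k$, the same argument applied
  to $I-P$ gives a $Q$ with $\beta(Q)\le\alpha(Q)$. If $c=k$ both kinds
  of $Q$ exist, and as the Grassmannian is connected, some $Q$ has
  $\alpha(Q)=\beta(Q)$.

  So we can give $P'$ the eigenvalue $0$ when $k>c$, the eigenvalue $1$
  when $c>k$, and both when $c=k$. In each case, splitting off the
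  corresponding eigenvectors lowers $\max(c,k)$. By induction, $P'$ is a
  convex combination of at most $\max(c,k)$ projections of rank~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
  Apply Proposition~\ref{average} to the set of all $k$-flats. By
  Lemma~\ref{projections}, $P$ is a convex combination $\sum_j s_jQ_j$
  of at most $\max(c,k)+1$ projections of rank~$c$. For a ball
  $B(z,R)\in\F$, inequality~\eqref{form} reads
  \[
    \sum_j s_j\dist(z,\,o+\ker Q_j)^2\le R^2 ,
  \]
  so one of the $k$-flats $o+\ker Q_j$ meets the ball.
\end{proof}

\paragraph{The optimal number of flats.}
Theorem~\ref{main} is the case $\rho=1$ of the next statement.

\begin{prop}\label{round}
  There is an $m=(\rho d)^{O(d^2)}$ such that every family of
  $\rho$-round bodies in $\R^d$ with property $T_k(m)$ is pierced by
  $d-k+1$ flats of dimension~$k$.
\end{prop}

The proof needs two lemmas. The first shows that tilting a flat makes up
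for a second-order error, provided the ball is not too far from the
hinge.

\begin{lemma}\label{fan}
  Let $A$ be a $k$-flat, $e$ a unit vector in its direction, and
  $0<\tau\le1$. There are $c+1$ flats of dimension $k$ that pierce all
  balls $B(x,r)$ satisfying
  \[
    \tau\,|x\cdot e|\le\frac{r}{2c}
    \qquad\text{and}\qquad
    \dist(x,A)^2\le\Bigl(1+\frac{\tau^2}{2c^2}\Bigr)r^2 .
  \]
\end{lemma}
\begin{proof}
  Write $A=p+V$ with $p\in V^\perp$. Let the unit vectors
  $u_0,\dots,u_c$ form a regular simplex in $V^\perp$, and put
  \[
    A_i=p+(V\cap e^\perp)+\R\,(e+\tau u_i).
  \]
  Decompose $x=p+v+te+w$ with $v\in V\cap e^\perp$ and $w\in V^\perp$.
  Then $t=x\cdot e$ and $|w|=\dist(x,A)$.

  If $|w|\le r/2$, then $\dist(x,A_0)\le|w-t\tau u_0|\le r$. Otherwise
  $2|w|/c\ge\tau|t|$. Applying~\eqref{simplex} to $w$ or to $-w$, we
  find $i$ with $|t+\tau u_i\cdot w|\ge|t|+\tau|w|/c$. Hence
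  \[
    (t+\tau u_i\cdot w)^2\ge(1+\tau^2)t^2+\tau^2|w|^2/c^2 ,
  \]
  and therefore
  \[
    \dist(x,A_i)^2=t^2+|w|^2-\frac{(t+\tau u_i\cdot w)^2}{1+\tau^2}
    \le|w|^2\Bigl(1-\frac{\tau^2}{2c^2}\Bigr)\le r^2 . \qedhere
  \]
\end{proof}

The second lemma passes from the outer balls of a round body to its
inner balls.

\begin{lemma}\label{inner}
  Let $K$ be $\rho$-round with radii $r$ and $R=\rho r$, and let
  $\sigma\ge0$. Let $A$ be a flat with $\dist(z,A)\le(1+\sigma)R$ for
  every ball $B(z,R)\supset K$. Then $K$ contains a ball $B(x,r)$ with
  $\dist(x,A)\le(1+\rho\sigma)r$.
\end{lemma}
\begin{proof}
  At a boundary point $y$ of $K$ the outer unit normal $\nu$ is unique,
  and the two balls of the definition have centers $y-r\nu$ and
  $y-R\nu$.

  Suppose that $A$ contains a point $p\in K$, and let $y$ be a boundary
  point nearest to~$p$, so that $p=y-|p-y|\nu$. If $|p-y|\ge r$, take
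  $x=p$. Otherwise take $x=y-r\nu$. In both cases $|x-p|\le r$.

  Suppose now that $A$ misses $K$, and let $y\in K$ be nearest to $A$,
  at distance $g>0$. The normal $\nu$ at $y$ is orthogonal to $A$ and
  points towards it. Thus $\dist(y-R\nu,A)=R+g$, which gives
  $g\le\sigma R$. The point $x=y-r\nu$ is at distance
  $r+g\le(1+\rho\sigma)r$ from~$A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{round}]
  For $K\in\F$, let $r_K$ and $R_K=\rho r_K$ be its two radii, and fix a
  ball $B(z_K,R_K)\supset K$. As in~\cite{jp}, we choose a member $K_0$
  of smallest radius and place the origin at $z_{K_0}$. Put
  $y_K=z_K/R_K$. If a flat with direction $V$ meets $K_0$ and $K$, then
  $\dist(z_K,V)\le R_K+R_{K_0}$, so
  \begin{equation}\label{two}
    \dist(y_K,V)\le2 .
  \end{equation}

  We first select a few members that control the directions of all
  transversals. Suppose that the vectors $y_K$ span at least $k$
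  dimensions. Choose $K_1,\dots,K_k$ so that the vectors $y_i=y_{K_i}$
  span a parallelepiped of maximal $k$-volume, and let $V_0$ be their
  linear span. Let $h_i$ be the distance from $y_i$ to the span of the
  other $k-1$ vectors, numbered so that $h=h_k$ is the smallest. Let
  $\Sigma$ be the span of $y_1,\dots,y_{k-1}$. By maximality,
  \begin{equation}\label{height}
    \dist(y_K,\Sigma)\le h\qquad\text{for all }K\in\F .
  \end{equation}
  A unit vector $v=\sum_i\alpha_iy_i$ of $V_0$ has $|\alpha_i|h_i\le1$
  for all~$i$. By~\eqref{two}, it lies within $2k/h$ of the direction of
  any transversal $A'$ to $\G=\{K_0,\dots,K_k\}$. Hence all these
  transversals satisfy
  \begin{equation}\label{theta}
    \|P_{A'}-P_{V_0}\|\le\theta,\qquad\text{where }\theta=\min(1,2k/h).
  \end{equation}
  If instead all $y_K$ lie in a subspace $\Sigma$ of dimension $k-1$,
  then \eqref{height} and the inequality in~\eqref{theta} hold with
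  $h=0$, $\theta=1$, $\G=\{K_0\}$ and any $k$-dimensional~$V_0$. In both
  cases $\theta(h+1)\le3k$.

  Now put
  \[
    \eps=\frac1{15kc^2\rho^2},\qquad \eta=\eps\theta,\qquad
    \tau=\frac{\theta}{6kc\rho},\qquad
    M=\bigl\lceil(1+4/\eps)^{d(d+1)/2}\bigr\rceil,
  \]
  and $m=MN+k+1$. By property $T_k(m)$, the transversals to $\G$ form an
  $MN$-good set. By~\eqref{theta}, this set is the union of $M$ sets of
  angular diameter at most~$\eta$, and by Lemma~\ref{pigeon} one of them
  is $N$-good. Since $d\le2kc$, we have $d\eta^2<1$.
  Corollary~\ref{axis} gives a $k$-flat $A$ with
  \[
    \dist(z,A)\le(1-\eta^2)^{-1/2}R\le(1+\eta^2)R
  \]
  for every ball $B(z,R)$ containing a member of~$\F$. As
  $\dim\Sigma<k$, the direction of $A$ contains a unit vector $e$
  orthogonal to~$\Sigma$.

  Let $K\in\F$. By Lemma~\ref{inner}, $K$ contains a ball $B(x,r_K)$
  with
  \[
    \dist(x,A)^2\le(1+\rho\eta^2)^2r_K^2\le(1+3\rho\eta^2)r_K^2
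    \le\Bigl(1+\frac{\tau^2}{2c^2}\Bigr)r_K^2 .
  \]
  By~\eqref{height} we have $|z_K\cdot e|\le hR_K$, and so
  \[
    \tau|x\cdot e|\le\tau(h+1)\rho r_K\le\frac{r_K}{2c}.
  \]
  The $c+1$ flats of Lemma~\ref{fan} therefore pierce~$\F$.
\end{proof}

\section{Piercing congruent balls}

In this section $k=1$ and all balls have radius~$1$. We use orthonormal
coordinates $(t,w)\in\R\times\R^{d-1}$, and $e_1$ is the first basis
vector of $\R^{d-1}$. For $a,b\in\R^{d-1}$, let $\ell(a,b)$ be the line
$w=a+tb$. The squared distance from the point $(t,w)$ to this line is
\begin{equation}\label{distance}
  |w-\delta|^2-\frac{\bigl(b\cdot(w-\delta)\bigr)^2}{1+|b|^2},
  \qquad\text{where }\delta=a+tb .
\end{equation}
For $a\in\R^{d-1}$ and $\zeta\ge0$, let $Z_\zeta(a)$ be the compact set
of points $(t,w)$ such that
\[
  \bigl||w|^2-1\bigr|\le\zeta,\qquad
  |w\cdot(a+te_1)|\le\zeta,\qquad
  |a+te_1|^2\le2w_1^2-4w_1+\zeta .
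\]
Unless two lines already suffice, one line takes care of all the balls
centered outside such a set:

\begin{prop}\label{special}
  For every $\zeta>0$ there is an $m=m(d,\zeta)$ such that every finite
  family $\F$ of unit balls in $\R^d$ with property $T_1(m)$ satisfies
  one of the following.
  \begin{itemize}
  \item[(i)] $\F$ is pierced by two lines.
  \item[(ii)] In suitable coordinates, and for some $a$ with $|a|\le3$,
    one line meets all balls of $\F$ whose center is not in
    $Z_\zeta(a)$.
  \end{itemize}
\end{prop}

Case (ii) will come from the next lemma. Its proof is a computation with
the averaged inequality~\eqref{avg}, and is given in
Appendix~\ref{app}.

\begin{lemma}\label{cone}
  There are absolute constants $C,\eps_0>0$ with the following property.
  Let $0<\eps<\eps_0$, $\eta>0$ and $|a^*|\le3$. Let $\F$ be a finite
  family of unit balls whose centers satisfy $|w|^2\le1+8\eta^2$.
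  Suppose that the lines $\ell(a,b)$ with
  \[
    \eta/\eps<|b|\le\eps\qquad\text{and}\qquad
    \Bigl|\frac{(a,b)}{|b|}-(a^*,e_1)\Bigr|\le\eps
  \]
  form an $N$-good set. Then one line meets all balls of $\F$ whose
  center is not in $Z_{C\eps}(a^*)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{special}]
  Fix a positive $\eps<\min(\eps_0,\zeta/C,1/(10d))$, and let $M$ be an
  integer with
  \[
    M\ge(1+8/\eps)^{d-1}+1+(1+16/\eps)^{2d-2}.
  \]
  Partition all lines into finitely many sets of angular diameter at
  most $\eps/4$. If $m$ is large enough in terms of $d$ and $\eps$, then
  by Lemma~\ref{pigeon} one of these sets, $\A$, is $MN$-good. Let
  $\eta\le\eps/4$ be the infimum of the angular diameters of the
  $N$-good subsets of~$\A$.

  If $\eta=0$, Corollary~\ref{axis} gives, for every $\sigma>0$, a line
  within distance $1+\sigma$ of all the centers. A limit of such lines
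  is a transversal, and (i) holds. So assume $\eta>0$.

  Apply Corollary~\ref{axis} to an $N$-good subset of $\A$ of angular
  diameter at most $2\eta$. It gives a matrix $P$, a point $o$ and a
  line $L$ through~$o$. Take $o$ as the origin and $L$ as the $t$-axis.
  Every center $(t,w)$ then satisfies
  \[
    |w|^2\le(1-4\eta^2)^{-1}\le1+8\eta^2 .
  \]
  The direction of $L$ is an eigenvector of $P$, with an eigenvalue
  $\gamma<1$. The other eigenvalues are at most $1$ and have sum
  $d-1-\gamma$, so each is at least $1-\gamma$. By~\eqref{form}, every
  center satisfies $\gamma t^2+(1-\gamma)|w|^2\le1$. Consequently,
  \begin{equation}\label{window}
    \text{every ball of $\F$ missed by $L$ has a center with }|t|<1 .
  \end{equation}

  For $\ell\in\A$ we have
  $\|P_\ell-P_L\|\le\|P_\ell-P\|+\|P-P_L\|\le\eps/4+4\eta^2\le\eps/2$.
  Thus $\ell=\ell(a,b)$ with $|b|\le\eps$. We partition $\A$ into at
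  most $M$ sets of three kinds:
  \begin{enumerate}
  \item the lines with $|b|\le\eta/\eps$, split into sets in which $b$
    varies by at most $\eta/2$;
  \item the lines with $|b|>\eta/\eps$ and $|a|>3|b|$, kept as one set;
  \item the lines with $|b|>\eta/\eps$ and $|a|\le3|b|$, split into sets
    in which $(a,b)/|b|$ varies by at most~$\eps$.
  \end{enumerate}
  One of these sets is $N$-good. It is not of the first kind, because
  those sets have angular diameter at most $\eta/2$.

  Suppose that it is of the second kind. Consider a ball missed by $L$,
  with center $(t,w)$, and a line $\ell(a,b)$ of the set that meets it.
  Put $\delta=a+tb$. By~\eqref{window} we have $|\delta|\ge2|b|$, and
  by~\eqref{distance} we have $|w-\delta|^2\le1+|b|^2$. Hence
  \[
    |w-\tfrac12\delta|^2
    =\tfrac12|w|^2+\tfrac12|w-\delta|^2-\tfrac14|\delta|^2
    \le1+4\eta^2-\tfrac12|b|^2\le1 .
  \]
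  So $(a/2,b/2)$ belongs to the convex set
  $\{(a',b')\in\R^{2d-2}\mid |w-a'-tb'|\le1\}$ attached to that ball.
  Since $N\ge2d-1$, Helly's theorem gives a point common to all these
  convex sets. The corresponding line meets every ball missed by $L$,
  and (i) holds.

  Finally, suppose that it is of the third kind. Pick a line $\ell(a,b)$
  in it, and rotate the $w$-coordinates so that $b/|b|=e_1$.
  Lemma~\ref{cone}, with $a^*=a/|b|$, gives~(ii).
\end{proof}

It remains to pierce the balls centered in $Z_\zeta(a)$. The saving by a
factor of two arises here: each line handles one dimension by its
position and another by its slope.

\begin{lemma}\label{cover}
  There is a $\zeta=\zeta(d)>0$ such that, whenever $|a|\le3$, the unit
  balls centered in $Z_\zeta(a)$ are pierced by $s=\lfloor d/2\rfloor$
  lines.
\end{lemma}
\begin{proof}
  We first find, for each $a$, at most $s$ lines such that every point
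  of $Z_0(a)$ is at distance less than $1$ from one of them. On $Z_0(a)$
  we have $|w|=1$ and $|a+te_1|^2\le2w_1(w_1-2)$. Thus $w_1\le0$, and
  $w_1=0$ forces $a+te_1=0$.

  Suppose that $a+te_1$ never vanishes. By compactness there is an
  $\alpha>0$ with $w_1\le-\alpha$ on $Z_0(a)$. Then
  $|w+\alpha e_1|^2\le1-\alpha^2$, and the line $\ell(-\alpha e_1,0)$
  suffices.

  Otherwise $a+te_1=(t-t_0)e_1$ for some $t_0$. On $Z_0(a)$ we have
  $(t-t_0)w_1=0$, and therefore $t=t_0$. Let $U\subset\R^{d-1}$ be a
  subspace of dimension $s$ containing $e_1$, and let the unit vectors
  $u_0=e_1,u_1,\dots,u_s$ form a regular simplex in~$U$. As
  $\dim U^\perp=d-1-s\le s$, we can list an orthonormal basis of
  $U^\perp$, padded with zero vectors, as $v_1,\dots,v_s$. Put
  $\alpha=1/(8s)$. For $1\le i\le s$, let $\ell_i$ be the line through
  $(t_0,\alpha u_i)$ with direction $(1,v_i)$. By~\eqref{distance}, its
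  squared distance to $(t_0,w)\in Z_0(a)$ is
  \[
    1+\alpha^2-g_i,\qquad\text{where }
    g_i=2\alpha\,u_i\cdot w+\tfrac12(v_i\cdot w)^2 .
  \]
  If the component of $w$ in $U$ has length at least $1/2$,
  then~\eqref{simplex} gives $i$ with $u_i\cdot w\ge1/(2s)$. Here
  $i\ne0$ because $w_1\le0$, and $g_i\ge\alpha/s>\alpha^2$. Otherwise
  some $i$ has $(v_i\cdot w)^2\ge3/(4s)=6\alpha$, and
  $g_i\ge\alpha>\alpha^2$. This provides the required lines.

  If the lemma were false, it would fail for a sequence of pairs
  $(\zeta_j,a_j)$ with $\zeta_j\to0$ and $a_j\to a$. Each
  $Z_{\zeta_j}(a_j)$ would contain a point at distance more than $1$
  from all the lines chosen for~$a$. These points form a bounded
  sequence. Any limit point of it lies in $Z_0(a)$ and is at distance at
  least $1$ from those lines, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{congruent}]
  Apply Proposition~\ref{special} with the $\zeta$ of Lemma~\ref{cover}.
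  We obtain two piercing lines in case~(i), and
  $\lfloor d/2\rfloor+1\ge2$ in case~(ii).
\end{proof}

\section{Lower bounds}\label{sec:lower}

By the compactness argument of the preliminaries, it is enough to
construct infinite families. The following lemma reduces the task to the
case of lines.

\begin{lemma}\label{product}
  Let $\G$ be a finite family of balls in $\R^{n}$ with property
  $T_j(m)$ that is not pierced by $s$ flats of dimension~$j$. Then some
  finite family of balls in $\R^{n+1}$ has property $T_{j+1}(m)$ and is
  not pierced by $s$ flats of dimension $j+1$. Its balls are pairwise
  disjoint, or of unit radius, if those of $\G$ are.
\end{lemma}
\begin{proof}
  Let $D$ exceed all diameters in $\G$. For $i=1,2,\dots$, let the
  $i$-th \emph{layer} consist of the balls $B((z,iD),r)$ with
  $B(z,r)\in\G$. For a flat $A\subset\R^n$, the flat $A\times\R$ meets
  $B((z,iD),r)$ exactly when $A$ meets $B(z,r)$. The union of the layers
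  therefore has property $T_{j+1}(m)$, and no $s$ flats of dimension
  $j+1$ of the form $A\times\R$ pierce a layer. Every other flat meets
  only finitely many of the balls, since its direction does not contain
  the last coordinate axis. Hence no $s$ flats of dimension $j+1$ pierce
  all the layers, and we pass to a finite subfamily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
  By Lemma~\ref{product} we need only treat lines in $\R^n$, where
  $n=d-k+1\ge2$. For a unit vector $u$, the probability that a uniformly
  random line through the origin misses $B(u,\sigma)$ tends to $0$ as
  $\sigma\to1$. Fix $\sigma<1$ for which it is less than $1/m$. Every
  family of balls of the form $B(\lambda u,\lambda\sigma)$, with $|u|=1$
  and $\lambda>0$, then has property $T_1(m)$.

  (a) Let $u_1,u_2,\dots$ be dense in the unit sphere, and choose
  $\lambda_j>0$ with $\lambda_{j+1}(1-\sigma)>\lambda_j(1+\sigma)$. The
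  balls $B_j=B(\lambda_ju_j,\lambda_j\sigma)$ lie in disjoint spherical
  shells, and $\lambda_j\to\infty$. Any $n-1$ lines are orthogonal to a
  common unit vector $u$, so the function $x\mapsto x\cdot u$ is bounded
  on their union. Infinitely many $j$ satisfy
  $u_j\cdot u\ge(1+\sigma)/2$, and for these
  $x\cdot u\ge\lambda_j(1-\sigma)/2$ on~$B_j$. Some $B_j$ is thus missed
  by all $n-1=d-k$ lines.

  (b) Take the unit balls $B(u/\sigma,1)$ for all unit vectors~$u$. Any
  $\lfloor n/2\rfloor=\lceil(d-k)/2\rceil$ lines lie in a common
  hyperplane. If $u$ is its unit normal, this hyperplane cannot meet
  both $B(u/\sigma,1)$ and $B(-u/\sigma,1)$.
\end{proof}

\section{Conclusion and open problems}

We add two remarks on the assumptions of our theorems, and then list
what remains unknown.

\begin{itemize}
\item For hyperplanes, $m$ must be exponential in $d$ in
  Theorem~\ref{main}. Take the balls $B_j$ of the last proof in $\R^d$,
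  with $\sigma=2/3$. A cap $\{x\cdot u\ge\sigma\}$ of the unit sphere has
  normalized measure at most $e^{-d\sigma^2/2}$~\cite[Lemma~2.2]{ball}.
  A random hyperplane through the origin thus shows that the family has
  property $T_{d-1}(m)$ for $m<\frac12e^{2d/9}$. On the other hand, for
  any two hyperplanes, some unit vector $u$ makes an angle of at least
  $\pi/4$ with both. Since $1/\sqrt2>2/3$, both miss $B_j$ when $j$ is
  large and $u_j$ is close to~$u$.

\item Theorem~\ref{quadratic} has a colorful form. Take $N$ finite
  families of balls such that every choice of one ball from each has a
  $k$-transversal. Then one of the families is pierced by
  $\max(k,d-k)+1$ flats through a common point. To see this, use
  Lov\'asz's colorful Helly theorem in the proof of
  Proposition~\ref{average}.
\end{itemize}

\begin{pb}
  For large $m$, how many $k$-flats are needed to pierce a family of
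  unit balls with property $T_k(m)$, when $2\le k\le d-2$?
\end{pb}
By Theorems~\ref{main} and~\ref{lower}, the answer lies between
$\lceil(d-k)/2\rceil+1$ and $d-k+1$. The lower bound is the true value
for $k=1$ and for $k=d-1$.

\begin{pb}
  What is the smallest $m$ such that balls with property $T_k(m)$ are
  pierced by $d-k+1$ flats?
\end{pb}
It is at most quadratic in $d$ for $k\le d/2$, and at least exponential
for $k=d-1$. We do not know where the change occurs, nor whether a
linear bound holds for lines.

\begin{thebibliography}{99}

\bibitem{ak} N.~Alon and G.~Kalai. Bounding the piercing number.
  \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem{akmm} N.~Alon, G.~Kalai, J.~Matou\v{s}ek, and R.~Meshulam.
  Transversal numbers for hypergraphs arising in geometry. \emph{Adv.
  Appl. Math.} 29, 2002.

\bibitem{ball} K.~Ball. An elementary introduction to modern convex
  geometry. In \emph{Flavors of Geometry}, MSRI Publ. 31, 1997.

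\bibitem{cw} M.-D.~Choi and P.~Y.~Wu. Convex combinations of
  projections. \emph{Linear Algebra Appl.} 136, 1990.

\bibitem{cgg} \'E.~Colin de Verdi\`ere, G.~Ginot, and X.~Goaoc. Helly
  numbers of acyclic families. \emph{Adv. Math.} 253, 2014.
  arXiv:1101.6006.

\bibitem{eck69} J.~Eckhoff. \emph{Transversalenprobleme vom
  Gallai'schen Typ}. Dissertation, G\"ottingen, 1969.

\bibitem{eck73} J.~Eckhoff. Transversalenprobleme in der Ebene.
  \emph{Arch. Math.} 24, 1973.

\bibitem{eck93} J.~Eckhoff. A Gallai-type transversal problem in the
  plane. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{fw} P.~A.~Fillmore and J.~P.~Williams. Some convexity theorems
  for matrices. \emph{Glasgow Math. J.} 12, 1971.

\bibitem{jp} A.~Jung and D.~P\'alv\"olgyi. $k$-dimensional transversals
  for fat convex sets. In \emph{Proc. 41st Symposium on Computational
  Geometry}, 2025. arXiv:2311.15646.

\bibitem{kp} C.~Keller and M.~A.~Perles. An $(\aleph_0,k+2)$-theorem for
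  $k$-transversals. arXiv:2306.02181.

\bibitem{mat} J.~Matou\v{s}ek. Bounded VC-dimension implies a fractional
  Helly theorem. \emph{Discrete Comput. Geom.} 31, 2004.

\bibitem{mz} D.~McGinnis and S.~Zerbib. Line transversals in families of
  connected sets in the plane. \emph{SIAM J. Discrete Math.} 36, 2022.
  arXiv:2103.05565.

\bibitem{san} L.~A.~Santal\'o. Un teorema sobre conjuntos de
  paralelep\'{\i}pedos de aristas paralelas. \emph{Publ. Inst. Mat.
  Univ. Nac. Litoral} 2, 1940.

\bibitem{vvyz} K.~Varadarajan, S.~Venkatesh, Y.~Ye, and J.~Zhang.
  Approximating the radii of point sets. \emph{SIAM J. Comput.} 36,
  2007.

\bibitem{vin} P.~Vincensini. Figures convexes et vari\'et\'es
  lin\'eaires de l'espace euclidien \`a $n$ dimensions. \emph{Bull. Sci.
  Math.} 59, 1935.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{cone}}\label{app}

\begin{proof}
  All constants in the $O(\cdot)$ notation are absolute. Since
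  $\eta<\eps^2$, we may assume that every center satisfies $|w|\le2$.

  Apply Proposition~\ref{average} to the given set of lines. It yields
  lines $\ell(a_i,b_i)$ and weights $p_i$. Put
  \[
    \mu=\sum_ip_i|b_i|,\qquad \beta=\sum_ip_i|b_i|^2,\qquad
    (\bar a,\bar b)=\sum_ip_i\,(a_i,b_i).
  \]
  From $\eta/\eps<|b_i|\le\eps$ and the Cauchy--Schwarz inequality,
  \begin{equation}\label{scales}
    \eta^2\le\eps^2\beta,\qquad \mu^2\le\beta\le\eps\mu,\qquad
    \mu\le\eps .
  \end{equation}
  We claim that the line
  \[
    \ell^*=\ell\bigl(\tfrac12(\bar a+\beta e_1),\ \tfrac12\bar b\bigr)
  \]
  has the required property.

  Let $(t,w)$ be the center of a ball of $\F$ missed by $\ell^*$. Write
  \[
    \delta^*=a^*+te_1,\qquad \delta_i=a_i+tb_i,\qquad
    \bar\delta=\bar a+t\bar b,\qquad \Lambda=1+t^2,
  \]
  and
  \[
    E=\frac{|w|^2-1}{\beta},\qquad G=\frac{w\cdot\bar\delta}{\beta},
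    \qquad D=|\delta^*|^2 .
  \]
  We have $|\delta^*|\le3+|t|$. The assumption on the lines gives
  \begin{equation}\label{close}
    \Bigl|\frac{\delta_i}{|b_i|}-\delta^*\Bigr|\le\eps(1+|t|),
    \qquad\text{and hence}\qquad
    \Bigl|\frac{\bar\delta}{\mu}-\delta^*\Bigr|\le\eps(1+|t|).
  \end{equation}

  We derive three inequalities. First, $|w|^2\le1+8\eta^2$
  and~\eqref{scales} give
  \begin{equation}\label{I}
    E\le8\eps^2 .
  \end{equation}

  Second, from \eqref{close} and $|b_i|\le\eps$ we get
  \[
    |\delta_i|^2=|b_i|^2\bigl(D+O(\eps\Lambda)\bigr),\qquad
    \bigl(b_i\cdot(w-\delta_i)\bigr)^2
      =|b_i|^2\bigl(w_1^2+O(\eps\Lambda)\bigr).
  \]
  By~\eqref{distance}, the squared distance from $(t,w)$ to
  $\ell(a_i,b_i)$ is therefore at least
  \[
    |w|^2-2w\cdot\delta_i+|b_i|^2\bigl(D-w_1^2-O(\eps\Lambda)\bigr).
  \]
  By~\eqref{avg}, the weighted average of these squared distances is at
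  most~$1$. Dividing by $\beta$,
  \begin{equation}\label{II}
    E-2G+D-w_1^2\le O(\eps\Lambda).
  \end{equation}

  Third, since $\ell^*$ misses the ball,
  $|w-\frac12(\bar\delta+\beta e_1)|^2>1$. By \eqref{scales}
  and~\eqref{close},
  $|\bar\delta+\beta e_1|^2\le\beta\bigl(D+O(\eps\Lambda)\bigr)$.
  Expanding the square and dividing by $\beta$,
  \begin{equation}\label{III}
    -E+G+w_1-\tfrac14D\le O(\eps\Lambda).
  \end{equation}

  Adding \eqref{I}, \eqref{II} and twice~\eqref{III} eliminates $E$ and
  $G$, and leaves
  \begin{equation}\label{IV}
    D\le2w_1^2-4w_1+O(\eps\Lambda).
  \end{equation}
  As $t^2\le2D+18$, this implies $\Lambda\le O(1)+O(\eps\Lambda)$. So if
  $\eps_0$ is small enough, then $\Lambda=O(1)$ and $D=O(1)$.

  Now the sum of \eqref{I} and~\eqref{III} gives $G\le O(1)$, and the
  sum of \eqref{II} and~\eqref{III} gives $-G\le O(1)$. Then \eqref{I}
  and~\eqref{III} give $|E|=O(1)$. Using \eqref{scales}
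  and~\eqref{close} once more,
  \[
    \bigl||w|^2-1\bigr|=\beta|E|=O(\eps),\qquad
    |w\cdot\delta^*|\le\frac{\beta|G|}{\mu}+O(\eps)=O(\eps).
  \]
  Together with~\eqref{IV}, these two estimates show that
  $(t,w)\in Z_{C\eps}(a^*)$ for an absolute constant~$C$.
\end{proof}

\end{document}
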